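# Exact solution of the matrix Schwarzian theory of colored Jackiw–Teitelboim gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the matrix Schwarzian theory, which describes the boundary spin-2 modes of $su(N,N)$ Jackiw–Teitelboim gravity, for every $N$ and every temperature. We write the finite temperature action in closed form as a functional of a loop in $U(N)$ and show that AdS$_2$ is its global minimum in the lowest winding sector. The path integral is defined through Brownian motion on positive matrices and reduced to $N$ free fermions in a Liouville potential. The propagator, the partition function and the nested bilocal correlators are obtained as $N\times N$ determinants. For $N\ge2$ the theory is not one-loop exact. Up to a shift of the ground state energy, its partition function is the one-loop answer times a polynomial of degree $N(N-1)/2$ in the coupling.

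## 1 Introduction

Jackiw–Teitelboim (JT) gravity [1] owes much of its usefulness to the solvability of its boundary dynamics, which is governed by the Schwarzian action [2]. The partition function is one-loop exact [3], the correlators follow from Liouville quantum mechanics [4, 5], and the boundary propagator is known [6]. The path integral has also been constructed as a measure [7].

The BF formulation allows one to enlarge the gauge algebra, for example to a higher-spin algebra [8]. Alkalaev, Joung and Yoon introduced a colored JT gravity based on $su(N,N)$ [9] and derived its boundary action [10]. It contains $N^2$ spin-2 modes and a spin-1 mode with a wrong-sign kinetic term. Without the latter, it is the trace of the matrix Schwarzian derivative [11] of a Hermitian matrix $f(u)$,
$$
S=-\frac{\kappa\gamma}{2N}\int du\;\mathrm{tr}\Big[\dot f^{-1}\dddot f-\frac32(\dot f^{-1}\ddot f)^2\Big]. \tag{1.1}
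$$
In [10] the finite temperature action is given implicitly, and its fluctuations are treated at quadratic order. Its closed form and the one-loop exactness of (1.1) were left open. To our knowledge, neither question has been answered since.

In this paper we answer both and solve the theory (1.1) beyond perturbation theory. With the loop-counting parameter $y=N\beta/(\pi^2\kappa\gamma)$, the partition function is
$$
Z_N\;\propto\;\det\Big[(-\partial_y)^{i+j}\big(y^{-3/2}e^{1/y}\big)\Big]_{i,j=0}^{N-1}\;\propto\;y^{-3N^2/2}\,e^{N/y}\,\Pi_N(y), \tag{1.2}
$$
when energies are measured from the edge of the spectrum. Here $\Pi_N$ is a polynomial of degree exactly $N(N-1)/2$. We also prove global stability of AdS$_2$, compute the propagator and the nested bilocal correlators, and show that the late-time exponent $3/2$ of [4] becomes $N^2+N/2$.

We build loops from propagators, as was done for $N=1$ in [6], and we draw on the theory of exponential functionals of Brownian motion [12]. The factorized form (4.7) below is a version of the matrix Matsumoto–Yor theorem of Rider and Valkó [13], extended in [15, 16]. The matrix Liouville operator appears in O'Connell's treatment [15], and the complex case is discussed in [14, 15]. We rederive these ingredients from Möbius covariance, which is needed in any case to close the thermal circle. Related matrix diffusions were mapped to fermions in [17, 18].

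Section 2 collects the required facts about the uncolored theory. Section 3 treats the classical colored action. In Section 4 we define the path integral and compute the propagator, and in Section 5 we obtain the partition function and the correlators. Section 6 discusses the scope of the results. Appendix A proves the Bessel function relations used in Section 4.

## 2 Exact Amplitudes of $sl(2,\mathbb R)$ JT Gravity

We rescale time so that $\kappa\gamma/N=1$. The letter $c$ denotes nonzero constants that depend only on $N$ and may change from line to line.

The Liouville Hamiltonian $H_1=-\partial_x^2+e^x$ has eigenfunctions $\psi_k$ of energy $k^2$, where
$$
\psi_k(x)=2K_{2ik}(2e^{x/2}),\qquad \rho(k)=\frac{k\sinh2\pi k}{\pi^2},\qquad k>0. \tag{2.1}
$$
By the Kontorovich–Lebedev theorem they define a unitary map from $L^2(dx)$ onto $L^2(\rho\,dk)$, and
$$
\langle x|e^{-sH_1}|x'\rangle=\int_0^\infty dk\,\rho(k)\,e^{-sk^2}\psi_k(x)\psi_k(x'). \tag{2.2}
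$$
The Hartle–Hawking wavefunction [6] and its derivatives are
$$
\theta_t(x)=\int_0^\infty dk\,\rho(k)\,e^{-tk^2}\psi_k(x),\qquad \theta^{(i)}_t=(-\partial_t)^i\theta_t . \tag{2.3}
$$
For $t+t'=\beta$, unitarity gives
$$
\int dx\,\theta_t^{(i)}\theta_{t'}^{(j)}=(-\partial_\beta)^{i+j}Z_1(\beta),\qquad Z_1(\beta)=\frac{e^{\pi^2/\beta}}{2\sqrt\pi\,\beta^{3/2}}. \tag{2.4}
$$
The unnormalized two-point function of dimension $\Delta>0$ is [5]
$$
\int dx\,\theta_t\,e^{\Delta x}\,\theta_{t'}=\int dk\,dk'\rho(k)\rho(k')\,e^{-tk^2-t'k'^2}\,\frac{\prod_{\pm,\pm}\Gamma(\Delta\pm ik\pm ik')}{\Gamma(2\Delta)}. \tag{2.5}
$$

We write $V(a)=\prod_{i<j}(a_i-a_j)$, and we will often use Andréief's identity
$$
\int_{x_1>\dots>x_N}d^Nx\,\det[a_j(x_i)]\det[b_j(x_i)]=\det\Big[\int dx\,a_i\,b_j\Big]. \tag{2.6}
$$

## 3 Colored Schwarzian Action in Closed Form

### 3.1 Compact Variables

The boundary action of [10] is $S_{tot}=-\int du\,\mathrm{tr}(\mathcal L+\mathcal J^2)$. Its fields are a Hermitian matrix $f$, with $X\equiv\dot f=b^2>0$ and $b$ Hermitian, and a matrix $d\in SU(N)$. The matrix $i\mathcal J$ is the anti-Hermitian part of $\phi^{-1}\dot\phi$, where $\phi=b^{-1}d$, and
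$$
\mathrm{tr}\,\mathcal L=\tfrac12\partial_u\mathrm{tr}(X^{-1}\dot X)-\tfrac14\mathrm{tr}(X^{-1}\dot X)^2. \tag{3.1}
$$

The isometry group $G=PU(N,N)$ acts by $\tilde f=(Af+B)M^{-1}$ with $M=Cf+D$. We use a prime for a second point, and put $F=f'-f$ and $R=M^{-1}C$. The defining relations of $U(N,N)$ give
$$
\tilde X=M^{-\dagger}XM^{-1},\quad \tilde F=M'^{-\dagger}FM^{-1}=M^{-\dagger}FM'^{-1},\quad d\tilde f=\frac{df}{|\det M|^{2N}},\quad R=R^\dagger. \tag{3.2}
$$

At finite temperature $f$ passes through infinity. We therefore use the Cayley transform
$$
W=\frac{1+if}{1-if}\in U(N),\qquad Y=-iW^{-1}\dot W . \tag{3.3}
$$
With $M=(1-if)/\sqrt2$ and $C=-i/\sqrt2$, the analog of (3.2) is
$$
Y=M^{-\dagger}XM^{-1},\quad W'-W=iM'^{-1}FM^{-1}=iM^{-1}FM'^{-1},\quad dW=\frac{df}{|\det M|^{2N}},\quad R=\frac{f-i}{1+f^2}. \tag{3.4}
$$
Here $dW$ is a Haar measure. The matrix $Y$ is Hermitian and positive.

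The expression (3.1) makes sense for complex $f$. It is unchanged by constant shifts and by constant left and right multiplications. Under $f\to-f^{-1}$ the matrix $X^{-1}\dot X$ becomes conjugate to $X^{-1}\dot X-2f^{-1}X$, and the extra terms in (3.1) cancel. We may therefore replace $f$ by $W=2(1-if)^{-1}-1$. Since $\dot W^{-1}\ddot W=Y^{-1}\dot Y+iY$, the action (1.1) of a $\beta$-periodic loop is
$$
\boxed{\,S[W]=\frac14\int_0^\beta du\;\mathrm{tr}\big[(Y^{-1}\dot Y)^2-Y^2\big].\,} \tag{3.5}
$$
In the Iwasawa variables of [10] one has $W=\xi^2$ and $Y=2\xi^{-1}b^2\xi$. Thus $\mathrm{tr}\,b^4$ enters $\mathrm{tr}\,\mathcal L$ with a plus sign, as the case $N=1$ requires. This corrects a sign printed there.

**Spin-1 mode.** Put $\omega=M\phi$. Then $Y=(\omega\omega^\dagger)^{-1}$, so $\omega=Y^{-1/2}\hat d$ with $\hat d$ unitary. Taking the anti-Hermitian part of $\omega^{-1}\dot\omega=\phi^{-1}\dot\phi+\phi^{-1}R\,\phi^{-\dagger}$ gives the full action in closed form,
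$$
S_{tot}=S[W]-\int du\,\mathrm{tr}\,\mathcal J^2,\qquad \mathcal J=-i\hat d^{-1}\partial_u\hat d+\tfrac12\hat d^{-1}\big(Y-i[Y^{1/2},\partial_uY^{-1/2}]\big)\hat d . \tag{3.6}
$$
The boundary color symmetry multiplies $\hat d$ from the right. Gauging it shifts $\mathcal J$ by an auxiliary gauge field, whose elimination removes the unstable term. In this sense $S[W]$ is the color-singlet sector of colored JT gravity.

**Bilocal operators.** By (3.2) and (3.4), the eigenvalues of
$$
Q=F^{-1}XF^{-1}X'\;\sim\;(W'-W)^{-1}\dot W\,(W'-W)^{-1}\dot W' \tag{3.7}
$$
are $G$-invariant, where $\sim$ denotes similarity. They are positive, and we call them $e^{x_1}\ge\dots\ge e^{x_N}$. A function of $Q$ will always mean a function of these eigenvalues.

### 3.2 Winding Sectors and Global Stability

Consider a $C^1$ path with $Y>0$. By first-order perturbation theory, the eigenphases of $W(0)^{-1}W(u)$ increase strictly from zero. Their sum is $\int_0^u\mathrm{tr}\,Y$. We call a path *short* if all of them stay below $2\pi$, or equivalently if $W(u)-W(0)$ is invertible for $u>0$.

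On a closed loop each eigenphase ends at a positive multiple of $2\pi$. Hence the winding number obeys
$$
w=\frac1{2\pi}\int_0^\beta du\,\mathrm{tr}\,Y\;\ge\;N, \tag{3.8}
$$
with equality exactly when every proper arc is short. The AdS$_2$ solution $W=e^{2\pi iu/\beta}$ has $w=N$.

**Short paths in a chart.** Suppose that both endpoints have finite $f$ and that $F>0$. Then the path is short if and only if $f$ stays finite. Indeed, if $f$ stays finite, then $f(u)-f(0)>0$ is invertible. Conversely, on a short path the Möbius image $-(f(u)-f(0))^{-1}$ is finite for $u>0$ and increases to $-F^{-1}<0$. It is therefore invertible, so $f(u)$ is finite.

**Lower bound.** Take a smooth loop with $w=N$ and a time $u_0$. Left multiplication of $W$ by a constant does not change $Y$, so we can arrange $W(u_0)=-1$. Then $f$ is finite on $(u_0,u_0+\beta)$. Define
$$
\zeta=\tfrac12X^{-1/2}\dot XX^{-1/2},\qquad \eta=\sin\frac{\pi(u-u_0)}\beta .
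$$
Equation (3.1) reads $\mathrm{tr}\,\mathcal L=\mathrm{tr}(\dot\zeta-\zeta^2)$, and so
$$
\eta^2\,\mathrm{tr}\,\mathcal L=\partial_u(\eta^2\mathrm{tr}\,\zeta)+N\dot\eta^2-\mathrm{tr}(\eta\zeta+\dot\eta)^2. \tag{3.9}
$$
Since $\det X\propto\det Y/|\det(W+1)|^2$, the function $\mathrm{tr}\,\zeta$ has only simple poles at the endpoints. The total derivative therefore integrates to zero, and $\int\eta^2\,\mathrm{tr}\,\mathcal L\le N\pi^2/(2\beta)$. Averaging over $u_0$ replaces $\eta^2$ by $\frac12$. We conclude that
$$
S[W]\;\ge\;-\frac{N\pi^2}{\beta}\qquad\text{for }w=N. \tag{3.10}
$$
Equality requires $\eta\zeta+\dot\eta=0$, that is $X=X_0/\eta^2$. These loops are precisely the $G$-images of AdS$_2$.

For $N=1$ the bound (3.10) is known, and so is the fact that the action is unbounded below for $w\ge2$ [19]. Taking $W$ diagonal shows that $S$ is unbounded below in every sector with $w>N$. We therefore quantize the sector $w=N$.

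## 4 Path Integral and Exact Propagator

### 4.1 Definition of the Measure

Let $\mathcal P$ be the cone of positive Hermitian matrices with metric $\mathrm{tr}(Y^{-1}dY)^2$, volume $d\mu(Y)=dY/(\det Y)^N$ and Laplacian $\nabla^2$. The maps $Y\to aYa^\dagger$ with $a\in GL(N,\mathbb C)$ are isometries.

The first term of (3.5) is the action of Brownian motion $Y_u$ on $\mathcal P$ with generator $\nabla^2$. Let $W_u$ solve $\dot W=iWY$, and write $z=(W,Y)$. We define the propagator $T_t$ by
$$
\mathbb E_z\Big[e^{\frac14\int_0^t\mathrm{tr}\,Y^2}\,\Phi(z_t);\ \text{the path is short}\Big]=\int dW'd\mu(Y')\,T_t(z,z')\,\Phi(z') \tag{4.1}
$$
for all $\Phi\ge0$.

For a short path put $W^{-1}W'=e^{i\alpha}$ with $0<\alpha<2\pi$. Cut the thermal circle into $n\ge2$ arcs of lengths $t_1,\dots,t_n$. By Section 3.2, a loop has $w=N$ exactly when all the arcs are short and $\sum_a\mathrm{tr}\,\alpha_a=2\pi N$. The Wiener integral over such loops thus gives the cut points the measure
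$$
d\mathfrak M=\mathbf 1\Big\{\sum_a\mathrm{tr}\,\alpha_a=2\pi N\Big\}\prod_{a=1}^nT_{t_a}(z_a,z_{a+1})\,dW_a\,d\mu(Y_a),\qquad z_{n+1}=z_1. \tag{4.2}
$$
By the Markov property, these measures are consistent under adding points. They are our definition of the path integral. In Section 4.4 we show that they are $G$-invariant and divide by $G$.

### 4.2 Möbius Covariance

We first study the process $z=(f,X)$ in which $X$ is Brownian and $\dot f=X$. Its generator is $\mathcal D=\nabla^2+\mathrm{tr}(X\partial_f)$. The commutators of $\partial_X$ with the drift span the $f$ directions. By Hörmander's theorem the process has a smooth transition density $p_t(z,z')$ with respect to $df'd\mu(X')$. This density vanishes unless $F>0$.

Let $M=Cf+D$, with arbitrary complex $C$ and $D$, be invertible for $f$ in an open set $\mathcal U$. Write $R=M^{-1}C=R_1+iR_2$ with $R_1,R_2$ Hermitian. Let $\mathcal D_M$ generate the process in which $\dot f=X$ and $M^{-\dagger}XM^{-1}$ is Brownian.

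At fixed $f$ the change of variable is an isometry, so the Laplacian is unchanged. Moving $f$ with velocity $X$ at fixed $M^{-\dagger}XM^{-1}$ moves $X$ with velocity $2XR_1X$. This is twice the gradient of $\mathrm{tr}(R_1X)$. Hence
$$
\mathcal D_M=\mathcal D+2\nabla\log h\cdot\nabla,\qquad h=|\det M|^{-N}e^{\mathrm{tr}(R_1X)}. \tag{4.3}
$$
The function $(\mathcal Dh)/h$ is the sum of four terms:
$$
\begin{aligned}
\nabla^2\mathrm{tr}(R_1X)&=N\,\mathrm{tr}(R_1X), & \mathrm{tr}(X\partial_f)\log|\det M|^{-N}&=-N\,\mathrm{tr}(R_1X),\\
|\nabla\,\mathrm{tr}(R_1X)|^2&=\mathrm{tr}(R_1X)^2, & \mathrm{tr}(X\partial_f)\,\mathrm{tr}(R_1X)&=-\mathrm{Re}\,\mathrm{tr}(RX)^2 .
\end{aligned}
$$
They add up to $\mathrm{tr}(R_2X)^2$, so $h^{-1}\circ\mathcal D\circ h=\mathcal D_M+\mathrm{tr}(R_2X)^2$. We apply Girsanov's theorem up to the exit from a compact subset of $\mathcal U\times\mathcal P$ and then use monotone convergence. For $\Phi\ge0$ this gives
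$$
\mathbb E^M_z\big[e^{\int_0^t\mathrm{tr}(R_2X)^2}\Phi(z_t)\big]=h(z)^{-1}\,\mathbb E_z\big[h(z_t)\Phi(z_t)\big], \tag{4.4}
$$
where both sides are restricted to paths that stay in $\mathcal U$.

There are two cases of interest. For a Möbius map, $R_2=0$ and $\mathcal D_M$ is $\mathcal D$ written in the variables $(\tilde f,\tilde X)$. For the Cayley map, $\mathrm{tr}(R_2X)^2=\frac14\mathrm{tr}\,Y^2$, which is the weight in (4.1).

**Form of the density.** For invertible $F$ and a function $\Phi(Q)$, define
$$
p[\Phi](z,z')=|\det F|^{-N}\,e^{-\mathrm{tr}\,F^{-1}(X+X')}\,\Phi(Q). \tag{4.5}
$$
By (3.2) and $M'=M+CF$, a Möbius map changes $\mathrm{tr}\,F^{-1}(X+X')$ by $\mathrm{tr}(RX)-\mathrm{tr}(R'X')$. Therefore
$$
p[\Phi](\tilde z,\tilde z')\,d\tilde f'd\mu(\tilde X')=\frac{h(z')}{h(z)}\,p[\Phi](z,z')\,df'd\mu(X'). \tag{4.6}
$$

Use a translation to set the initial $f$ to zero. Take $\tilde f=f(1+Cf)^{-1}$ with $C>0$, which maps $\{f>-C^{-1}\}$ onto $\{\tilde f<C^{-1}\}$. An increasing path with endpoints in either set stays in that set. Hence (4.4) shows that $p_t$ also transforms as in (4.6), and the ratio $p_t/p[1]$ is invariant.

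This map fixes $X$ and $F^{-1}X'F^{-1}$, and it shifts $F^{-1}$ by $C$. Any two positive matrices have a common upper bound, so the ratio depends only on $X$ and $F^{-1}X'F^{-1}$. Invariance under $f\to afa^\dagger$ then leaves only the eigenvalues of $Q$. Thus
$$
p_t=p[\Psi_t]\quad\text{for }F>0, \tag{4.7}
$$
with some smooth function $\Psi_t(Q)\ge0$.

**Evolution.** Fix $z'$ and take $\tilde f=(f'-f)^{-1}$. This map has $M=F$ and sends $\{f<f'\}$ onto $\{\tilde f>0\}$, a set which the transformed process never leaves. In these variables
$$
p[\Phi](z,z')=h(z)\,e^{-\mathrm{tr}\tilde fX'}\,\Phi(\tilde XX').
$$
We insert this in (4.4) and use $\tilde f_s=\tilde f+\int_0^s\tilde X$. The Feynman–Kac formula gives, for $\Phi\ge0$,
$$
\mathbb E_z\big[p[\Phi](z_s,z');\,f_s<f'\big]=p\big[e^{-sH}\Phi\big](z,z'),\qquad H=-\nabla^2+\mathrm{tr}\,Q . \tag{4.8}
$$
In particular, the Chapman–Kolmogorov equation becomes $\Psi_{t+s}=e^{-sH}\Psi_t$.

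### 4.3 Free Fermions

On functions of the eigenvalues one has [20]
$$
d\mu=c\,\Omega^2d^Nx,\quad \nabla^2=\Omega^{-1}\Big(\sum_i\partial_{x_i}^2-\varepsilon_N\Big)\Omega,\quad \Omega=\prod_{i<j}2\sinh\frac{x_i-x_j}2,\quad \varepsilon_N=\frac{N(N^2-1)}{12}. \tag{4.9}
$$
Thus $\Omega H\Omega^{-1}=\varepsilon_N+\sum_iH_1(x_i)$, with Dirichlet conditions where two $x_i$ meet. This describes $N$ free fermions. By the Karlin–McGregor formula [21], its heat kernel on the ordered region is $e^{-s\varepsilon_N}\det\langle x_i|e^{-sH_1}|x_j'\rangle$.

Define $\mathcal K_\nu(Q)$ by
$$
\det\big[K_{\nu_j}(2e^{x_i/2})\big]=c\,V(\nu^2)\,\Omega(x)\,\mathcal K_\nu(Q), \tag{4.10}
$$
with $c$ chosen so that $\mathcal K_0>0$. Appendix A proves three properties.

**(1)** For real vectors $k$ and $\nu$, we have $|\mathcal K_{2ik}|\le\mathcal K_0\le\mathcal K_\nu$.

**(2)** For fixed complex $\nu$, we have $\mathcal K_\nu/\mathcal K_0\to1$ as $\lambda\to\infty$ with all $2e^{x_i/2}\in[\lambda,2\lambda]$.

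**(3)** For $\nu_*=(1,3,\dots,2N-1)$,
$$
\int_{\mathcal P}d\mu(F)\,\det(F^2Q)^{-N/2}\,e^{-\mathrm{tr}F^{-1}-\mathrm{tr}FQ}=c\,\mathcal K_{\nu_*}(Q). \tag{4.11}
$$

Let $dm(k)=V(k^2)^2\prod_j\rho(k_j)\,dk_j$ on $\mathbb R_+^N$. By (2.2) and (2.6), the relation $\Psi_t=e^{-(t-s)H}\Psi_s$ reads
$$
\Psi_t=c\int dm(k)\,e^{-(t-s)(|k|^2+\varepsilon_N)}\,\mathcal K_{2ik}\,I_s(k),\qquad I_s(k)=\int d\mu\,\mathcal K_{2ik}\Psi_s . \tag{4.12}
$$

It remains to find $I_s$ as $s\to0$. Start the process at $(f,X)=(0,1)$ and put $Q_s=f_s^{-1}X_sf_s^{-1}$. In the density (4.7), substitute $X'=FQF$ and integrate over $F$ using (4.11). The result is
$$
I_s(k)=c\;\mathbb E\left[(\det X_s)^{-N/2}\,\frac{\mathcal K_{2ik}(Q_s)}{\mathcal K_{\nu_*}(Q_s)}\right]. \tag{4.13}
$$
The ratio has modulus at most one by (1), and $\log\det X_s$ is a centered Gaussian of variance $2Ns$. So the integral $I_s(k)$ converges absolutely and is bounded uniformly in $k$ and in $s\le t$. This also justifies the exchange of integrations in (4.12).

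Paths are continuous, so $s^2Q_s\to1$ as $s\to0$. By (2), the ratio in (4.13) tends to one. Hence $I_s(k)$ tends to a constant independent of $k$. Dominated convergence in (4.12), followed by (2.6), gives
$$
\boxed{\,\Psi_t(Q)=c\int dm(k)\,e^{-t(|k|^2+\varepsilon_N)}\mathcal K_{2ik}(Q)=b_N\,\frac{e^{-t\varepsilon_N}}{\Omega(x)}\,\det\big[\theta_t^{(N-j)}(x_i)\big]_{i,j=1}^N.\,} \tag{4.14}
$$
The colored Hartle–Hawking state is therefore the Slater determinant of the uncolored state and its first $N-1$ time derivatives. The constant $b_N$ is fixed by $\int p_t=1$ and cancels from all normalized correlators. Appendix A contains an independent check of (4.14) for $N=2$.

### 4.4 Propagator on $U(N)$ and the Isometry Quotient

Suppose first that $F>0$. By Section 3.2, the short paths are those along which $f$ stays finite. Equation (4.4) for the Cayley map then gives $T_t=h(z)^{-1}p_t\,h(z')\,|\det M'|^{2N}$.

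To simplify this, use (3.4) with $F^{-1}+R=M^{-1}M'F^{-1}$ and $F^{-1}-R'=M'^{-1}MF^{-1}$:
$$
\mathrm{tr}\,(F^{-1}+R)X=i\,\mathrm{tr}\,(e^{i\alpha}-1)^{-1}Y,\qquad \mathrm{tr}\,(F^{-1}-R')X'=i\,\mathrm{tr}\,(1-e^{-i\alpha})^{-1}Y'.
$$
Taking real parts, we obtain
$$
\boxed{\,T_t(z,z')=\frac{\Psi_t(Q)}{|\det(W'-W)|^{N}}\,\exp\Big(-\frac12\mathrm{tr}\Big[(Y+Y')\cot\frac\alpha2\Big]\Big).\,} \tag{4.15}
$$
Both sides are invariant under left multiplication of $W$ and $W'$. Any pair with $W'-W$ invertible can be moved in this way to $W=e^{-i(\pi-\delta)}$, and then $F>0$ for small $\delta>0$. So (4.15) holds for all such pairs.

**Invariance.** The algebra relating (4.15) to (4.5) does not use the sign of $F$, and the factors of $h$ cancel around the loop. The product in (4.2) therefore equals $\prod_ap[\Psi_{t_a}]\,df_a\,d\mu(X_a)$, which is $G$-invariant by (4.6). The integer $\sum_a\mathrm{tr}\,\alpha_a/2\pi$ is also invariant, because $G$ is connected. Hence $\mathfrak M$ is $G$-invariant.

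**Gauge fixing.** We divide by $G$ by inserting a function $\chi\ge0$ of the cut points with $\int_Gdg\,\chi(g\,\cdot)=1$. Since $G$ is unimodular, integrals of invariant observables do not depend on $\chi$.

For $n=2$ the second arc has $2\pi-\alpha$ in place of $\alpha$. The winding condition then holds automatically, and the exponentials in (4.15) cancel:
$$
d\mathfrak M=\Psi_t(Q)\,\Psi_{\beta-t}(Q)\;\frac{dW\,dW'\,d\mu(Y)}{|\det(W'-W)|^{2N}}\;d\mu(Y'). \tag{4.16}
$$
The group $G$ moves any triple $(W,W',Y)$ to $(1,-1,2)$, with compact stabilizer $PU(N)$. The fraction in (4.16) is the invariant measure on this orbit. At the chosen point $Q=Y'/2$, so $d\mu(Y')=d\mu(Q)$. With a suitable normalization of $dg$, independent of $\beta$ and $t$,
$$
Z_N(\beta)\,\langle\Phi(Q)\rangle=\int_{\mathcal P}d\mu(Q)\,\Psi_t(Q)\,\Phi(Q)\,\Psi_{\beta-t}(Q). \tag{4.17}
$$

## 5 Partition Function and Correlators

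### 5.1 Partition Function

We set $\Phi=1$ in (4.17) and insert (4.14). The factors of $\Omega$ cancel against $d\mu$. Equations (2.6) and (2.4) give
$$
\boxed{\,Z_N(\beta)=c\,e^{-\beta\varepsilon_N}\det\big[(-\partial_\beta)^{i+j}Z_1(\beta)\big]_{i,j=0}^{N-1}.\,} \tag{5.1}
$$
This is finite and independent of the cut $t$. Another use of (2.6) turns it into
$$
Z_N(\beta)=c\,e^{-\beta\varepsilon_N}\int_{\mathbb R_+^N}d^Nk\,\prod_{i<j}(k_i^2-k_j^2)^2\prod_jk_j\sinh(2\pi k_j)\,e^{-\beta k_j^2}. \tag{5.2}
$$
The factor $e^{-\beta\varepsilon_N}$ can be removed by adding a constant to the Lagrangian.

### 5.2 Loop Expansion

Rescaling the circle to unit length puts a factor $1/\beta$ in front of (3.5), so $y=\beta/\pi^2$ counts loops. Let $\tau_N(y)$ be the determinant in (1.2), with $\tau_0=1$.

Its $(i,j)$ entry is $y^{-3/2-i-j}e^{1/y}$ times a polynomial in $1/y$ whose constant term is the Pochhammer symbol $(\frac32)_{i+j}$. Hence
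$$
\tau_N=y^{-N^2-N/2}\,e^{N/y}\times(\text{polynomial in }1/y). \tag{5.3}
$$
The constant term of this polynomial is $\det[(\frac32)_{i+j}]=\prod_{j<N}j!\,(\frac32)_j$, which is nonzero.

The Desnanot–Jacobi identity gives the Toda equation
$$
\tau_{N+1}\tau_{N-1}=\tau_N^2\,\partial_y^2\log\tau_N . \tag{5.4}
$$
By (5.3), $\partial_y^2\log\tau_N\sim2N/y^3$ as $y\to0$. Induction on $N$ then gives $\tau_N\sim\big(\prod_{j<N}2^jj!\big)\,y^{-3N^2/2}e^{N/y}$. Comparing with (5.3), we find
$$
Z_N=c\,e^{-\beta\varepsilon_N}\,y^{-3N^2/2}\,e^{N/y}\,\Pi_N(y),\qquad \Pi_N(0)=1,\qquad \deg\Pi_N=\frac{N(N-1)}2 . \tag{5.5}
$$
Equation (5.4) determines the polynomials recursively from $\Pi_0=\Pi_1=1$:
$$
\Pi_{N+1}\Pi_{N-1}=\Big(1+\frac{3N}4y\Big)\Pi_N^2+\frac{y^3}{2N}\big(\Pi_N\Pi_N''-\Pi_N'^{\,2}\big). \tag{5.6}
$$
For example,
$$
\Pi_2=1+\tfrac34y,\qquad \Pi_3=1+3y+\tfrac{45}{16}y^2+\tfrac{45}{64}y^3, \tag{5.7}
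$$
and for general $N$
$$
\log\Pi_N=\frac{N(N^2-1)}8\,y-\frac{3N^2(N^2-1)}{128}\,y^2+O(y^3). \tag{5.8}
$$

In (5.5), $e^{N/y}$ is the classical weight from (3.10). The power $y^{-3N^2/2}$ is the one-loop factor for the three zero modes of each of the $N^2$ spin-2 fields. A nonconstant polynomial cannot be absorbed into a normalization or a shift of the energy. Therefore *the matrix Schwarzian theory is one-loop exact only for $N=1$*. Once $\varepsilon_N$ is subtracted, the expansion of $Z_N$ stops at exactly $N(N-1)/2+1$ loops.

**Density of states.** Write $\Pi_N=\sum_ma_my^m$ and $n_m=\frac32N^2-m-1$, and measure the energy $E$ from $\varepsilon_N$. The inverse Laplace transform of (5.5) is a finite sum of modified Bessel functions,
$$
\rho_N(E)=c\sum_{m=0}^{N(N-1)/2}a_m\Big(\frac{\pi^2E}N\Big)^{n_m/2}I_{n_m}\big(2\pi\sqrt{NE}\big). \tag{5.9}
$$
It is positive by (5.2), and it behaves as $E^{N^2+N/2-1}$ near the edge. At low temperature the entropy thus contains $-(N^2+\frac N2)\log\beta$. Counting zero modes would have given $-\frac32N^2\log\beta$.

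### 5.3 Bilocal Correlators

Consider $n$ nested bilocals $Q_a=Q(u_a,v_a)$, with
$$
u_n<\dots<u_1<v_1<\dots<v_n<u_n+\beta .
$$
Put $t=v_1-u_1$, $t'=\beta-(v_n-u_n)$ and $s_a=(v_{a+1}-u_{a+1})-(v_a-u_a)$. We insert the operators $\det\varphi_a(Q_a)$, where the $\varphi_a$ are nonnegative functions of one variable.

By (4.8), extending an arc by a time $s$ at its initial point acts as $e^{-sH}$. The same holds at its final point, because (4.5) is symmetric under $(f,X;f',X')\to(-f',X';-f,X)$. We integrate out the points from the innermost pair outward and finish with (4.17).

In the fermion description every insertion and every evolution is the $N$-th tensor power of a one-body operator, up to factors $e^{-s\varepsilon_N}$. Both end states are Slater determinants. Hence
$$
\boxed{\,\Big\langle\prod_{a=1}^n\det\varphi_a(Q_a)\Big\rangle=\frac{\det\big[\langle\theta^{(i)}_{t'}|\,\varphi_n\,e^{-s_{n-1}H_1}\cdots e^{-s_1H_1}\varphi_1\,|\theta^{(j)}_t\rangle\big]_{i,j=0}^{N-1}}{\det\big[(-\partial_\beta)^{i+j}Z_1(\beta)\big]_{i,j=0}^{N-1}},\,} \tag{5.10}
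$$
whenever the entries converge absolutely. On the right, $\varphi_a$ acts as multiplication by $\varphi_a(e^x)$. The entries are derivatives of the corresponding uncolored amplitude. For $\langle\det Q^\Delta\rangle$ they are $(-\partial_{t'})^i(-\partial_t)^j$ applied to (2.5).

**Late times.** By (4.14) and (5.2), $\Psi_t/Z_N(t)$ is a constant times the average of $\mathcal K_{2ik}$ over the probability measure proportional to $e^{-t|k|^2}dm(k)$. This measure concentrates at $k=0$ as $t\to\infty$. By (1), the average is bounded by $\mathcal K_0$ and converges to it.

The function $\Omega\mathcal K_0$ is proportional to the determinant of the derivatives $\partial_\nu^{2j}K_\nu(2e^{x_i/2})$ at $\nu=0$. These grow polynomially as $x_i\to-\infty$ and decay faster than any exponential as $x_i\to+\infty$. So $\int d\mu\,\mathcal K_0^2\det Q^\Delta$ is finite for $\Delta>0$.

Dominated convergence in (4.17) now shows that $\langle\det Q^\Delta\rangle$ is asymptotic to a positive constant times $Z_N(t)Z_N(\beta-t)/Z_N(\beta)$. By (5.3),
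$$
\langle\det Q^\Delta\rangle\;\sim\;C_{N,\Delta}\left(\frac\beta{t(\beta-t)}\right)^{N^2+N/2},\qquad t,\ \beta-t\to\infty . \tag{5.11}
$$
The exponent does not depend on $\Delta$, and it reduces to $3/2$ for $N=1$.

## 6 Discussion

We have put the finite temperature colored Schwarzian action in closed form and solved its color-singlet sector. AdS$_2$ is the global minimum of the only winding sector in which the action is bounded below. The two-sided quantum theory consists of $N$ free fermions, each moving in the Liouville potential of uncolored JT gravity. Fermi statistics produces the Vandermonde factor in (5.2). This factor spoils one-loop exactness but leaves only finitely many corrections.

We have not solved the sectors with nonzero color charge. There the wrong-sign term in (3.6) needs a contour prescription, and the reduction to free fermions no longer applies. Our result therefore does not decide whether a suitably continued version of the full action (3.6) is one-loop exact. The rainbow backgrounds of [10], for which $\dot f$ is indefinite, also lie outside our construction.

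Correlators of crossing bilocals are given by (4.2) and (4.15) as explicit finite-dimensional integrals. Evaluating them and continuing to real time would give the out-of-time-order correlator at finite coupling. It would also be interesting to treat the $sp(2N,\mathbb R)$ theory, in which the fermions interact.

## A Bessel Function Relations from Section 4

**1. Integral representation.** Put $r_i=2e^{x_i/2}$. The Harish-Chandra integrals for $U(N)$ and $O(2N)$ [22] state that
$$
\det[e^{-r_ia_j}]=c\,V(r)V(a)\int_{U(N)}dU\,e^{-\mathrm{tr}(rUaU^\dagger)}, \tag{A.1}
$$
$$
\det[\cosh\nu_is_j]=c\,V(\nu^2)V(s^2)\,B_\nu(s),\qquad B_\nu(s)=\int_{O(2N)}dO\,e^{\frac12\mathrm{tr}(\hat\nu O\hat sO^T)}. \tag{A.2}
$$
The Haar measures are normalized. The matrices $r$ and $a$ are diagonal, and $\hat\nu,\hat s$ are antisymmetric with $2\times2$ blocks of entries $\pm\nu_j$ and $\pm s_j$.

We use $K_\nu(r)=\int_0^\infty ds\,e^{-r\cosh s}\cosh\nu s$ and (2.6) in (4.10). This gives
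$$
\mathcal K_\nu(Q)=\frac{V(r)}{\Omega(x)}\int_{\mathbb R_+^N}d^Ns\;V(\cosh s)V(s^2)\,B_\nu(s)\int dU\,e^{-\mathrm{tr}(rU\cosh s\,U^\dagger)}. \tag{A.3}
$$
The weight multiplying $B_\nu$ is nonnegative. For imaginary $\nu$ we have $|B_\nu|\le1$. For real $\nu$ the exponent in (A.2) has mean zero, so $B_\nu\ge1$ by Jensen's inequality. This proves (1).

**2. Large argument.** Let all $r_i\in[\lambda,2\lambda]$ and put $\sigma=\sum_j(\cosh s_j-1)$. After removing the factor $e^{-\sum r_i}$, the $U(N)$ integral in (A.3) lies between $e^{-2\lambda\sigma}$ and $e^{-\lambda\sigma}$. The total weight is therefore at least a negative power of $\lambda$.

Since $B_\nu$ grows at most exponentially in $s$, the contribution from outside any neighborhood of $s=0$ is exponentially small in $\lambda$. As $B_\nu(0)=1$, this proves (2).

**3. The integral (4.11).** We diagonalize $F$, apply (A.1) and (2.6), and use
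$$
\int_0^\infty da\,a^{n-1}e^{-1/a-aq}=2q^{-n/2}K_n(2\sqrt q),\qquad V(e^x)=\Omega\,(\det Q)^{(N-1)/2}.
$$
The left side of (4.11) becomes
$$
\frac c{\Omega(x)}\,\det\big[r_i^{-m}K_{2N-1-m}(r_i)\big]_{1\le i\le N,\;0\le m\le N-1}. \tag{A.4}
$$
Now apply $r^{-1}K_n=(K_{n+1}-K_{n-1})/2n$ to the $m$-th column $m$ times. Every index $n$ that occurs is positive. The column becomes a combination of $K_{2N-1},K_{2N-3},\dots,K_{2N-1-2m}$ in which the last coefficient is nonzero. Column operations reduce (A.4) to $c\,\Omega^{-1}\det[K_{2j-1}(r_i)]$. This proves (3).

**4. A check at $N=2$.** Integrating $p_t$ over $F$ must give the heat kernel of $\mathcal P$. Take $X=e^{-a}$ and $X'=e^{a}$ proportional to the identity, with $a\ge0$, and let $q_1,q_2$ be the eigenvalues of $F^{-1}$. Equations (4.7) and (4.14) give
$$
\int dF\,p_t=2\pi b_2\,e^{-t/2}\int_{\mathbb R_+^2}\frac{dq_1dq_2}{q_1q_2}\,\frac{q_1-q_2}{q_1+q_2}\,e^{-2(q_1+q_2)\cosh a}\,\theta^{(1)}_t(2\log q_1)\,\theta_t(2\log q_2). \tag{A.5}
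$$
The corresponding identity for $N=1$ is [12]
$$
L(a)\equiv\int_0^\infty\frac{dq}q\,e^{-2q\cosh a}\,\theta_t(2\log q)=\frac{e^{-a^2/t}}{\sqrt{4\pi t}}.
$$
Put $L_1=-\partial_tL$ and write $1/(q_1+q_2)$ as an integral over $\cosh a$. The double integral in (A.5) becomes
$$
\int_a^\infty da'\,\big(L_1\partial_{a'}L-L\,\partial_{a'}L_1\big)=\frac{e^{-2a^2/t}}{8\pi t^2}. \tag{A.6}
$$
For $N=2$ the cone $\mathcal P$ is the product of a line and hyperbolic 3-space. Its heat kernel between these two points is $(4\pi t)^{-2}e^{-t/2-2a^2/t}$. This agrees with (A.5) for all $a$ and $t$, with $b_2=(2\pi)^{-2}$.
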